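\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\f{\mathbf{f}}
\def\eps{\varepsilon}
\newcommand\mes{\operatorname{mes}}
\newcommand\var{\operatorname{Var}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem{corollary-main}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Riesz bases, universality and endpoints]
{Exponential Riesz bases, universality\\ and the arithmetic of endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 94A20, 37A30}
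\keywords{Riesz bases, Universal sampling, Quasicrystals, Point spectrum}

\begin{abstract}
We study which finite unions of intervals can share a Riesz basis of
exponentials. To every separated set of frequencies we attach a countable
group, and prove that the exponentials can form a Riesz basis on a finite
union of intervals only if its left and right endpoints are paired modulo
this group. Hence no set of frequencies is universal at the critical
density. Conversely, any finitely many unions of intervals of equal measure,
together with all their small deformations which respect a pairing, have a
common Riesz basis, arbitrarily close to an arithmetic progression. The
necessity is proved by extending Meyer's duality from quasicrystals to
arbitrary sets of frequencies.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Riesz bases on multiband sets}
Let $S \subset \R$ be bounded and measurable, and let $\Lambda \subset \R$
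be \emph{separated}, meaning that the distances between its points are
bounded away from zero. We write
\[
e_\lambda(x) = e^{2\pi i \lambda x}, \qquad
E(\Lambda) = \{e_\lambda : \lambda \in \Lambda\}, \qquad
\widehat f(t) = \int f(x) \, e^{-2\pi i t x} \, dx.
\]
One calls $\Lambda$ a \emph{set of sampling} for $S$ if, for some $A>0$,
\begin{equation}
\label{eq:sampling}
A \|f\|^2 \leq \sum_{\lambda \in \Lambda} |\widehat f(\lambda)|^2,
\qquad f \in L^2(S),
\end{equation}
and a \emph{set of interpolation} for $S$ if
\begin{equation}
\label{eq:interpolation}
A \sum_{\lambda \in \Lambda} |c_\lambda|^2 \leq
\int_S \Big| \sum_{\lambda \in \Lambda} c_\lambda e_\lambda(x) \Big|^2 dx,
\qquad \{c_\lambda\} \in \ell^2(\Lambda).
\end{equation}
The reverse inequalities, with other constants, follow from the separation.
The system $E(\Lambda)$ is a \emph{Riesz basis} in $L^2(S)$ precisely when
both properties hold, and then the best constants in \eqref{eq:sampling} and
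\eqref{eq:interpolation} coincide (see \cite{young}). In this case $\Lambda$
has uniform density $\mes S$, by Landau's theorem \cite{landau}.

A \emph{multiband set} is a set of the form
\begin{equation}
\label{eq:multiband}
S = [a_1,b_1) \cup \dots \cup [a_L,b_L), \qquad a_1<b_1<a_2<\dots<b_L.
\end{equation}
Kozma and Nitzan \cite{kn} proved that each multiband set has a Riesz basis
of exponentials. This is false for general bounded subsets of the line
\cite{kno}, and for balls and triangles \cite{ortega, wan}.

\subsection{Universality problem}
Olevskii and Ulanovskii \cite{ou} asked to what extent $\Lambda$ can be
chosen with no knowledge of $S$ other than its measure. They found a set of
density $d$ which is sampling for all compact sets of measure less than $d$,
and interpolating for all open sets of measure greater than $d$. Matei and
Meyer \cite{mm-variant, mm-simple} obtained the same properties for `simple
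quasicrystals', and raised the question of the limiting case $\mes S = d$.
For recent work on the weaker property of universal completeness see
\cite{bflt}.

In the limiting case, the known results involve arithmetic restrictions.

\begin{theorem-a}[\cite{ou}]
For each $d>0$ there is $\Lambda$ such that $E(\Lambda)$ is a Riesz basis on
every multiband set of measure $d$ whose intervals and gaps have
commensurable lengths.
\end{theorem-a}

\begin{definition*}
Let $G$ be a subgroup of $\R$. The set \eqref{eq:multiband} is
\emph{$G$-paired} if there is a permutation $\pi$ such that
$b_{\pi(j)} - a_j \in G$ for all $j$.
\end{definition*}

\begin{theorem-b}[\cite{kl, gl}]
Let $\alpha$ be irrational, $I \subset \R/\Z$ be a half-open interval, and
$\Lambda(\alpha,I) = \{n \in \Z : n\alpha \in I\}$. Let $S \subset [0,1)$ be
a multiband set of measure $|I|$. Then $E(\Lambda(\alpha,I))$ is a Riesz
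basis in $L^2(S)$ if and only if $S$ is $(\Z\alpha+\Z)$-paired.
\end{theorem-b}

Kozma and Lev \cite{kl} proved the sufficiency, and the necessity of
$|I| \in \Z\alpha+\Z$; the full necessity is due to Grepstad and Lev
\cite{gl}. See \cite{lev} for the non-periodic setting. The pairing condition
comes from Oren's extension \cite{oren} of Kesten's theorem \cite{kesten} on
bounded discrepancy.

Both theorems concern sets $\Lambda$ of a very special structure, and they
leave two basic questions. Can a different choice of $\Lambda$ remove the
arithmetic restrictions, and serve all multiband sets of a given measure?
At the other extreme, do even two arbitrary multiband sets of equal measure
have a common Riesz basis? We answer both.

\subsection{The arithmetic obstruction}
Our first result says that the pairing condition is forced, whatever the
structure of $\Lambda$.

\begin{theorem-main}
\label{thm:necessary}
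For every separated set $\Lambda \subset \R$ there is a countable subgroup
$G(\Lambda)$ of $\R$ with the following property. If $E(\Lambda)$ is a Riesz
basis on a multiband set $S$, then $S$ is $G(\Lambda)$-paired. The same
conclusion holds if $\Lambda$ has uniform density $\mes S$ and is either a
set of sampling or a set of interpolation for $S$.
\end{theorem-main}

The group $G(\Lambda)$ is the point spectrum of the translation flow
generated by $\Lambda$. The unions of $L$ intervals of measure $d$ depend on
$2L-1$ parameters, while the $G(\Lambda)$-paired ones lie in countably many
affine subspaces of dimension $L$. So there is no universal set in the
limiting case:

\begin{corollary-main}
Let $\Lambda$ be a separated set of uniform density $d>0$, and $L \geq 2$.
For almost every union of $L$ intervals of total length $d$, the set
$\Lambda$ is neither sampling nor interpolating.
\end{corollary-main}

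\subsection{Common Riesz bases}
By a \emph{$\delta$-shift} of a multiband set we mean a multiband set
obtained by moving each endpoint by less than $\delta$, in such a way that
the displacements of the right endpoints are a permutation of the
displacements of the left ones. These are the small deformations which keep
the differences $b_{\pi(j)}-a_j$ fixed for some $\pi$.

\begin{theorem-main}
\label{thm:common}
Let $S_1,\dots,S_q$ be arbitrary multiband sets of measure $1$, and let
$\eps>0$. There exist $\delta>0$ and a real sequence
$\Lambda = \{\lambda_m\}$, with $|\lambda_m - m| < \eps$ for all $m \in \Z$,
such that $E(\Lambda)$ is a Riesz basis on each of the sets $S_i$ and on all
their $\delta$-shifts.
\end{theorem-main}

Other measures are obtained by dilation. The case $q=1$ contains the theorem
of Kozma and Nitzan, which we do not use, and shows in addition that the
frequencies may be taken arbitrarily close to the integers.

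Together, Theorems \ref{thm:necessary} and \ref{thm:common} solve the
universality problem for multiband sets up to a countable decomposition.

\begin{theorem-main}
\label{thm:characterization}
For any family $\mathcal F$ of multiband sets the following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal F$ is a countable union of subfamilies, each of which
has a common Riesz basis of exponentials.
\item[(ii)] There is a countable subgroup $G$ of $\R$ such that all members
of $\mathcal F$ are $G$-paired.
\end{enumerate}
\end{theorem-main}

For deformations of a set this gives a dichotomy.

\begin{corollary-main}
\label{cor:analytic}
Let the endpoints of a union $S(\tau)$ of $L$ intervals depend
real-analytically on a parameter $\tau$ in an open interval. If for some
permutation $\pi$ all the functions $b_{\pi(j)}(\tau) - a_j(\tau)$ are
constant, then near each $\tau_0$ the sets $S(\tau)$ have a common Riesz
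basis of exponentials. Otherwise, each exponential system is a Riesz basis
on $S(\tau)$ for at most countably many $\tau$.
\end{corollary-main}

We do not know whether one set $\Lambda$ always suffices in Theorem
\ref{thm:characterization} when the measures are equal; see Section
\ref{section:remarks}.

\subsection{Duality and perturbation}
Theorem B rests on Meyer's duality principle \cite{mm-simple, kl}, which
depends on the cut-and-project structure. In Section \ref{section:duality}
we prove a duality principle for arbitrary $\Lambda$, in which the window
$I$ is replaced by a cross-section of a flow. Theorem \ref{thm:necessary}
then follows from a count of dimensions (Section \ref{section:necessity}).
Our use of one-sided test functions follows \cite{kl}. Eigenvalues were used
to prove Kesten's theorem in \cite{fks, petersen}, and the comparison of a
set with its small translates underlies \cite{kno, ortega, wan}.

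The proof of Theorem \ref{thm:common} starts, as in \cite{kn}, by folding
the sets modulo a fine lattice which nearly contains their endpoints. As in
\cite{ou}, we take a generic periodic perturbation of the integers. The
resulting sampling operator has a kernel and a cokernel. The new step is to
cancel them against each other by finitely many further modulations of the
frequencies, of decreasing amplitudes (Sections \ref{section:perturbation}
and \ref{section:construction}).


\section{A duality principle for arbitrary frequencies}
\label{section:duality}

\subsection{}
Fix a separated set $\Lambda$. Let $X$ be the closure of the family of its
translates, with respect to vague convergence of the counting measures. This
is a compact metrizable space, whose elements $\omega$ are uniformly
separated subsets of $\R$. It carries the flow $\omega \mapsto \omega - t$.
We fix any ergodic invariant probability measure $\P$ on $X$.

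If \eqref{eq:sampling} or \eqref{eq:interpolation} holds for $\Lambda$, then
it holds for every $\omega \in X$ with the same constant. For
\eqref{eq:interpolation} it is enough to consider finite sums. For
\eqref{eq:sampling} one uses that the tails of the series are small
uniformly on $X$, by the Plancherel--P\'olya inequality.

The operators $(U_t F)(\omega) = F(\omega - t)$ form a strongly continuous
unitary group on $L^2(X)$, so
\[
U_t = \int_{\R} e^{-2\pi i t y} \, d\Pi(y)
\]
for a projection-valued measure $\Pi$. We write
$\varphi(D) = \int \varphi \, d\Pi$, and let $H(B)$ be the range of $\Pi(B)$.
Define
\[
G(\Lambda) = \{ y \in \R : H(\{y\}) \neq \{0\} \}.
\]
This set is countable since $L^2(X)$ is separable. By ergodicity the
eigenfunctions have constant modulus, so $G(\Lambda)$ is a group and
$\dim H(\{y\}) = 1$ for $y \in G(\Lambda)$.

\subsection{}
Let $X_0 = \{\omega \in X : 0 \in \omega\}$. The \emph{Palm measure} is the
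finite measure $\P_0$ on $X_0$ such that
\begin{equation}
\label{eq:palm}
\int_X \sum_{\lambda \in \omega} g(\lambda, \omega - \lambda) \, d\P(\omega)
= \int_{\R} \int_{X_0} g(t,\omega) \, d\P_0(\omega) \, dt
\end{equation}
for all Borel functions $g \geq 0$ (see \cite[Chapter 9]{last-penrose}). Its
total mass is the mean number of points of $\omega$ in a unit interval.

For $\varphi \in C_c^\infty(\R)$ put
$\check\varphi(t) = \int \varphi(y) e^{2\pi i t y} dy$, so that
$\varphi(D) = \int \check\varphi(t) U_t \, dt$. The restriction of
$\varphi(D)F$ to $X_0$ is defined by
\[
(R_\varphi F)(\omega) = \int_{\R} \check\varphi(t) F(\omega - t) \, dt,
\qquad \omega \in X_0 .
\]
By \eqref{eq:palm}, for every unit interval $J$,
\[
\int_J \int_{X_0} |F(\omega + t)|^2 \, d\P_0 \, dt
= \int_X \#(\omega \cap J) \, |F(\omega)|^2 \, d\P \leq C \|F\|^2 .
\]
Hence $R_\varphi$ is a well-defined bounded operator from $L^2(X)$ to
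$L^2(X_0)$. Fubini's theorem gives
$R_{\varphi_1 \varphi_2} = R_{\varphi_1} \varphi_2(D)$.

Given a multiband set $S$, choose $\chi \in C_c^\infty(\R)$ equal to $1$ on
$S + [-1,1]$, and put $R = R_\chi$. We distinguish the two half-open versions
of $S$,
\[
S_+ = \bigcup_j \, [a_j,b_j), \qquad S_- = \bigcup_j \, (a_j,b_j].
\]

\begin{lemma}
\label{lemma:duality}
Suppose that almost every $\omega \in X$ satisfies \eqref{eq:sampling} and
\eqref{eq:interpolation} with a common constant $A$. Then $R$ maps each of
the spaces $H(S_+)$ and $H(S_-)$ bijectively onto $L^2(X_0)$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$, take $v \in C_c^\infty(0,\eps)$ with $\|v\|_2 = 1$, and put
$w = \widehat v$.

We first show that $R$ is bounded below on $H(S_+)$. Let $F$ belong to
$H(\bigcup_j [a_j, b_j - \eps])$, and set
\[
f_\omega(x) = \int w(t) F(\omega - t) \, e^{2\pi i t x} \, dt
= \big( v(x-D) F \big)(\omega).
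\]
Since $v(x-D)F = 0$ for $x \notin S$, we have $f_\omega \in L^2(S)$ for
almost every $\omega$. Since $F = \chi(D)F$, the function
$t \mapsto F(\omega - t)$ has a continuous version, whose value at
$\lambda \in \omega$ is $(RF)(\omega - \lambda)$. So \eqref{eq:sampling} gives
\[
A \int |w(t)|^2 |F(\omega - t)|^2 \, dt \leq
\sum_{\lambda \in \omega} |w(\lambda)|^2 \, |(RF)(\omega - \lambda)|^2 .
\]
Integrating over $X$ and using \eqref{eq:palm} we get
$A\|F\|^2 \leq \|RF\|^2$. As $\eps$ varies, these functions $F$ are dense in
$H(S_+)$, so the inequality holds on all of $H(S_+)$.

Next we show that the adjoint operator $\Pi(S_+) R^*$ is bounded below. Let
$\psi \in L^2(X_0)$ and
\[
g_x(\omega) = \sum_{\lambda \in \omega}
w(\lambda) \, \psi(\omega - \lambda) \, e^{2\pi i \lambda x}.
\]
By \eqref{eq:palm} the series converges absolutely for almost every $\omega$,
and $g_x \in L^1(X)$. For $x \in S$ and bounded $F$, the same formula gives
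\[
\int_X g_x \overline F \, d\P
= \int_{X_0} \psi(\omega) \int_{\R} w(t) e^{2\pi i t x} \,
\overline{F(\omega + t)} \, dt \, d\P_0
= \dotprod{\psi}{R \, \overline v(x-D) F}.
\]
Thus $g_x = v(x-D) \Psi$, where $\Psi = R^* \psi$. Now apply
\eqref{eq:interpolation} to the coefficients
$w(\lambda)\psi(\omega - \lambda)$ and integrate over $X$. This yields
\[
A \|\psi\|^2 \leq \int_S \|g_x\|^2 \, dx
= \int_{\R} \Big( \int_S |v(x-y)|^2 \, dx \Big) \, d\dotprod{\Pi(y)\Psi}{\Psi}.
\]
The inner integral is at most $1$, and tends to $\1_{S_+}(y)$ at
\emph{every} $y$ as $\eps \to 0$. Hence
$A\|\psi\|^2 \leq \|\Pi(S_+) R^* \psi\|^2$.

This proves the assertion for $S_+$. For $S_-$ take $v$ supported in
$(-\eps,0)$.
\end{proof}


\section{Necessity of the pairing}
\label{section:necessity}

\subsection{}
At the critical density, one of the two hypotheses of Lemma
\ref{lemma:duality} implies the other. The principle that such systems have
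Riesz bases among their weak limits is due to Enstad and van Velthoven
\cite{ev}. We include a proof of the form we need.

\begin{lemma}
\label{lemma:critical}
Let $\Lambda$ have uniform density $\mes S$, and satisfy \eqref{eq:sampling}
or \eqref{eq:interpolation}. Then $E(\omega)$ is a Riesz basis in $L^2(S)$
for almost every $\omega \in X$.
\end{lemma}

\begin{proof}
Each system $E(\omega)$ is a frame for its closed span in $L^2(S)$, with
bounds independent of $\omega$. Let $P_\omega$ be the orthogonal projection
onto this span, and $\{\tilde e_\lambda\}$ be the canonical dual frame. They
are obtained from the frame operator, which is strongly continuous in
$\omega$, by continuous functional calculus. So all the expressions below
are measurable.

The quantity
$\dotprod{e_t}{\tilde e_\lambda} \dotprod{e_\lambda}{e_t}$ does not change
when $\omega$, $\lambda$ and $t$ are translated together. Its sum over
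$\lambda \in \omega$ is $\|P_\omega e_t\|^2$. By Plancherel's theorem its
integral over $t \in \R$ is $\dotprod{e_\lambda}{\tilde e_\lambda}$, and the
integral of its modulus is uniformly bounded. Therefore \eqref{eq:palm} gives
\begin{equation}
\label{eq:transport}
\int_X \|P_\omega e_0\|^2 \, d\P = \int_{X_0} \dotprod{e_0}{\tilde e_0} \, d\P_0 .
\end{equation}
Note that $\|e_0\|^2 = \mes S = \P_0(X_0)$.

In the sampling case the left side of \eqref{eq:transport} is $\mes S$. The
matrix $\dotprod{e_\mu}{\tilde e_\lambda}$ is an orthogonal projection in
$\ell^2(\omega)$, so its diagonal entries are at most $1$. By
\eqref{eq:transport} they are all equal to $1$ for almost every $\omega$.
The projection is then the identity, so the frame is a Riesz basis.

In the interpolation case the right side of \eqref{eq:transport} is
$\mes S$, so $P_\omega e_0 = e_0$ almost surely. By invariance,
$P_\omega e_t = e_t$ almost surely for all rational $t$, and $E(\omega)$ is
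complete.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:necessary}]
Under either hypothesis, Lemma \ref{lemma:duality} applies to $S$. Let
$S^\circ$ be the interior of $S$ and $G = G(\Lambda)$. Then
\[
H(S_+) = H(S^\circ) \oplus \bigoplus_j H(\{a_j\}), \qquad
H(S_-) = H(S^\circ) \oplus \bigoplus_j H(\{b_j\}).
\]
The operator $R$ maps each of these spaces bijectively onto $L^2(X_0)$.
Computing the codimension of $R H(S^\circ)$ in the two ways, we find
\[
\#\{j : a_j \in G\} = \#\{j : b_j \in G\}.
\]
The hypotheses are unchanged if $S$ is replaced by a translate, and $G$ does
not depend on $S$. So every coset of $G$ contains as many left endpoints as
right endpoints. This means that $S$ is $G$-paired.
\end{proof}

For $\Lambda = \Lambda(\alpha,I)$ one may take for $\P$ the image of the Haar
measure under the map $(x,y) \mapsto \{n - x : y + n\alpha \in I\}$, defined
on the torus $\R^2/(\Z(0,1) + \Z(1,-\alpha))$. Then
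$G(\Lambda) \subset \Z\alpha+\Z$, and we recover the necessity in Theorem B.


\section{Perturbations of a periodic set}
\label{section:perturbation}

\subsection{}
We begin with a lemma on operators. Let $T_0,\dots,T_J$ be bounded operators
from a Hilbert space $K_0$ to a Hilbert space $C_0$. Define inductively
\[
Z_p = P_{C_p} T_p|_{K_p} : K_p \to C_p, \qquad
K_{p+1} = \ker Z_p, \qquad C_{p+1} = \ker Z_p^*,
\]
where $P_{C_p}$ is the orthogonal projection. We call the sequence
\emph{$\sigma$-exhaustive}, where $\sigma>0$, if
\begin{equation}
\label{eq:gap}
\|Z_p f\| \geq \sigma \|f\|, \qquad f \in K_p \ominus K_{p+1}, \quad 0 \leq p \leq J,
\end{equation}
and both $K_{J+1}$ and $C_{J+1}$ are zero. For $0<s<1$ put
\[
\eta_p = s^{1 - 3^{-p}}, \qquad p = 0,1,2,\dots
\]

\begin{lemma}
\label{lemma:hierarchy}
Let $T_0,\dots,T_J$ be $\sigma$-exhaustive, with norms at most $M$. If $s$ is
small enough in terms of $J$, $\sigma$ and $M$, then the operator
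$\sum_{p=0}^J \eta_p T_p + Q$ is invertible whenever $\|Q\| \leq M \eta_1^2$.
\end{lemma}

\begin{proof}
Decompose $K_0$ into the spaces $K_b' = K_b \ominus K_{b+1}$, and $C_0$ into
the spaces $C_a' = C_a \ominus C_{a+1}$, where $0 \leq a,b \leq J$. By
\eqref{eq:gap}, $Z_p$ is an isomorphism of $K_p'$ onto $C_p'$, with inverse
of norm at most $1/\sigma$.

Consider the block from $K_b'$ to $C_a'$, and let $c = \min(a,b)$. If
$p \leq c$ then this block of $T_p$ vanishes, unless $a=b=p$. Hence this
block of $\sum \eta_p T_p$ equals $\eta_a Z_a$ if $a=b$, and zero otherwise,
up to an error $O(\eta_{c+1})$.

Multiply the block by $(\eta_a \eta_b)^{-1/2}$. This amounts to composing the
operator with invertible diagonal operators on both sides. The main terms
become $Z_a$. The errors become
\[
O\big( \eta_{c+1} (\eta_c s)^{-1/2} \big) = O\big( s^{3^{-c}/6} \big),
\]
and $Q$ contributes $O(\eta_1^2/s) = O(s^{1/3})$. So for small $s$ we obtain
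a small perturbation of the invertible operator $\bigoplus Z_a$.
\end{proof}

\subsection{}
Let $S_1,\dots,S_q$ be as in Theorem \ref{thm:common}, each with at most $L$
intervals. By Dirichlet's theorem there is an integer $n \geq 2qL$ such that
all endpoints of the sets $nS_i$ are within $1/(20L)$ of integers. From now
on $S_i$ denotes the dilated set, of measure $n$. We then need frequencies
$\lambda(k,r)$ satisfying
\begin{equation}
\label{eq:close}
|\lambda(k,r) - k - r/n| < \eps/n, \qquad k \in \Z, \quad 1 \leq r \leq n .
\end{equation}

Let $S$ be a $\delta$-shift of some $S_i$, where $\delta<1/20$. The
\emph{residue} of an endpoint is its difference from the nearest integer.
Denote the residues of the left and right endpoints of $S$ by $\alpha_j$ and
$\beta_j$. They lie in $I_0 = [-\frac1{10},\frac1{10}]$.

For $x \in I = [-\frac12,\frac12)$ let
\[
A(x) = \{ l \in \Z : x + l \in S \}, \qquad m(x) = \# A(x).
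\]
If all endpoints are rounded to the nearest integers, the measure remains
$n$, since it becomes an integer within $1/10$ of $n$. Consequently
\begin{equation}
\label{eq:multiplicity}
m(x) - n = \sum_j \big( \1_{\{x \geq \alpha_j\}} - \1_{\{x \geq \beta_j\}} \big).
\end{equation}
So $m-n$ vanishes outside $I_0$, is bounded by $L$ in modulus, has total
variation at most $2L$, and has integral zero. All the sets $A(x)$, for all
$S$, lie in a fixed finite set $\mathcal A \subset \Z$.

\subsection{}
Given real numbers $\rho_1,\dots,\rho_n$, put $\zeta_r = e^{-2\pi i \rho_r}$.
For $A \subset \mathcal A$ consider the linear functionals on $\C^A$,
\[
v_r \xi = \sum_{l \in A} \xi_l \, \zeta_r^l, \qquad
v_r' \xi = \sum_{l \in A} l \, \xi_l \, \zeta_r^l .
\]

\begin{lemma}
\label{lemma:generic}
For a dense set of vectors $(\rho_1,\dots,\rho_n)$ the following holds. For
every $A \subset \mathcal A$ and all $B' \subset B \subset \{1,\dots,n\}$, the
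functionals $v_r$ $(r \in B)$ and $v_r'$ $(r \in B')$ together have rank
$\min(\#A, \, \#B + \#B')$.
\end{lemma}

\begin{proof}
After discarding some of the functionals (keeping $B' \subset B$) or some
elements of $A$, we have to check that finitely many determinants are
non-zero. Each is a Laurent polynomial in $\zeta_1,\dots,\zeta_n$. It does
not vanish at distinct positive values of the variables. Otherwise a non-zero
real sum $\sum_{l \in A} \xi_l \zeta^l$ would have $\#A$ positive zeros,
counted with multiplicity, contrary to Descartes' rule of signs. Hence each
determinant is non-zero on an open dense subset of the torus.
\end{proof}

We fix such a vector with $|\rho_r - r/n| < \eps/(2n)$ for all $r$.

\subsection{}
Let $K_0 = L^2(S)$ and $C_0 = L^2(I;\C^n)$. For $f \in K_0$ write
$\f(x) = (f(x+l))_{l \in A(x)}$, and define
\[
(T_0 f)_r(x) = v_r \f(x), \qquad x \in I .
\]
We identify $g \in C_0$ with the sequence $\{\widehat{g_r}(k+\rho_r)\}$,
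indexed by $(k,r)$. This identification is unitary, and it turns $T_0 f$ into
the sequence of samples $\{\widehat f(k+\rho_r)\}$.

The operator $T_0$ acts on each fibre by one of finitely many matrices, so it
satisfies \eqref{eq:gap} uniformly in $S$. By Lemma \ref{lemma:generic}, its
kernel $K_1$ and its cokernel $C_1$ have fibres of dimensions $(m(x)-n)_+$
and $(n-m(x))_+$. In particular their elements vanish outside $I_0$.

A \emph{move} is a triple $(r,t,\gamma)$, where $1 \leq r \leq n$,
$|t| \leq 1/5$ and $\gamma \in \{1,i\}$. With it we associate the real
sequence
\[
d(k,r) = 2 \operatorname{Re} \big( \gamma \, e^{2\pi i t (k+\rho_r)} \big),
\qquad d(k,r') = 0 \quad (r' \neq r),
\]
and the operator $Tf = \{ d(k,r') \, \widehat f\,'(k+\rho_{r'}) \}$. For
$f \in K_1$ and $g \in C_1$ we have
\begin{equation}
\label{eq:form}
\dotprod{Tf}{g} = -2\pi i \int
\big( \gamma \, a(x+t) + \overline\gamma \, a(x-t) \big) \,
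\overline{g_r(x)} \, dx, \qquad a(x) = v_r' \f(x),
\end{equation}
where $a$ is extended by zero. Indeed, $v_r \f(x) = 0$ implies that
$\widehat f\,'(k+\rho_r) = -2\pi i \, \widehat a(k+\rho_r)$, and the
translates $a(x \pm t)$ are still supported in $I$.

Given $J$ moves, with sequences $d_p$ and operators $T_p$, set
\[
\lambda(k,r) = k + \rho_r + \sum_{p=1}^J \eta_p \, d_p(k,r).
\]
For small $s$ these points are separated and satisfy \eqref{eq:close}.
Expanding $\widehat f$ in Taylor series at $k+\rho_r$, we see that the
operator $f \mapsto \{\widehat f(\lambda(k,r))\}$ has the form
\[
\sum_{p=0}^J \eta_p T_p + Q, \qquad \|Q\| = O(\eta_1^2).
\]
The estimate is uniform in $S$, since all the sets lie in a fixed bounded
interval. The exponentials form a Riesz basis exactly when this operator is
invertible. So, by Lemma \ref{lemma:hierarchy}, Theorem \ref{thm:common}
reduces to the following statement.

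\begin{lemma}
\label{lemma:moves}
There exist a finite sequence of moves and numbers $\delta,\sigma>0$, such
that $T_0,\dots,T_J$ is $\sigma$-exhaustive for every $\delta$-shift $S$ of
each $S_i$.
\end{lemma}


\section{Construction of common Riesz bases}
\label{section:construction}

\subsection{}
Formula \eqref{eq:form} shows that a move connects the kernel over $x$ with
the cokernel over both $x+t$ and $x-t$. This cannot be avoided, since the
frequencies are real. To keep the two connections apart we shall work from
the outside inwards.

Let $h \neq 0$ be an integer-valued, right-continuous step function, which
vanishes outside $I_0$ and has integral zero. Put $Y^+ = \{h>0\}$ and
$Y^- = \{h<0\}$. Let $[x_0,x_1)$ and $[y_0,y_1)$ be the smallest intervals
containing $Y^+$ and $Y^-$ respectively. For $t \geq 0$ put
$\mu = (y_1 - x_0 - t)_+$, $\nu = (x_1 - y_0 - t)_+$, and
\[
\begin{aligned}
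P_1 &= [x_0, x_0+\mu), & N_1 &= [y_1-\mu, y_1) = P_1 + t,\\
P_2 &= [x_1-\nu, x_1), & N_2 &= [y_0, y_0+\nu) = P_2 - t.
\end{aligned}
\]
We call $t$ \emph{safe} for $h$ if $P_1,P_2$ are disjoint subsets of $Y^+$
and $N_1,N_2$ are disjoint subsets of $Y^-$. In this case we write
$P = P_1 \cup P_2$, $N = N_1 \cup N_2$, and
\[
h_t = h - \1_P + \1_N .
\]

If $x \in Y^+$ and $x+t \in Y^-$, then $x \in P_1$. Similarly, if
$x \in Y^+$ and $x-t \in Y^-$, then $x \in P_2$. Therefore, for safe $t$, the
operator
\begin{equation}
\label{eq:isometry}
W : L^2(Y^+) \to L^2(Y^-), \qquad (Wa)(x) = a(x+t) + a(x-t),
\end{equation}
is a partial isometry with initial space $L^2(P)$ and range $L^2(N)$.

\begin{lemma}
\label{lemma:safe}
The safe values form a half-line $[t(h),\infty)$, where $0<t(h) \leq 1/5$.
The total variation satisfies $\var h_t \leq \var h$ for every safe $t$, and
$\var h_t \leq \var h - 2$ for $t = t(h)$.
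\end{lemma}

\begin{proof}
The four intervals shrink continuously as $t$ increases, and are empty for
$t = 1/5$. So the safe values form a closed half-line containing $1/5$. For
$t=0$ we have $P_j = N_j$ and $\mu+\nu>0$, so this value is not safe.

The variation of $h$ is the sum of the variations of its positive and
negative parts. Each non-empty interval among the four shares an endpoint
with the component of $Y^+$ or $Y^-$ containing it. Lowering $|h|$ by one on
the interval reduces the size of the jump at this endpoint by one, and
increases the size of the jump at the other endpoint by at most one. So the
variation does not increase.

At $t = t(h)$, either one of the intervals fills its component, or two of
them meet and fill a component together. Otherwise a slightly smaller $t$
would be safe. Lowering $|h|$ by one on a whole component reduces both end
jumps and creates no new jump. So the variation drops by at least two.
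\end{proof}

\subsection{}
\label{subsection:first}
We first choose moves which exhaust the sets $S_1,\dots,S_q$ themselves. The
$p$-th move will be $(p,t_p,1)$.

We maintain the following description, for each $S_i$. The spaces $K_p$ and
$C_p$ consist of all square-integrable functions with values in certain
fibres $K_p(x)$ and $C_p(x)$, of the form
\[
\begin{aligned}
K_p(x) &= \{ \xi \in K_1(x) : v_r' \xi = 0 \text{ for } r \in B(x) \},\\
C_p(x) &= \{ g \in C_1(x) : g_r = 0 \text{ for } r \in B^*(x) \}.
\end{aligned}
\]
Here $B(x)$ and $B^*(x)$ are subsets of $\{1,\dots,p-1\}$ which depend on $x$
in a piecewise constant way. The function
$h_i(x) = \dim K_p(x) - \dim C_p(x)$ has integral zero. For $p=1$ all this
holds, with $h_i = m-n$.

At each $x$ at least one of the two fibres is zero. By Lemma
\ref{lemma:generic}, their dimensions are $(m(x)-n-\#B(x))_+$ and
$(n-m(x)-\#B^*(x))_+$. The same lemma shows that adding the new index $p$ to
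$B(x)$ or $B^*(x)$ reduces a positive dimension by one. In other words, the
functional $v_p'$ is non-zero on $K_p(x)$ for $x \in Y^+$, and the coordinate
$g_p$ is non-zero on $C_p(x)$ for $x \in Y^-$. Only finitely many fibres
occur, so the maps
\[
V : K_p \to L^2(Y^+), \ \ f \mapsto v_p' \f, \qquad
V_1 : C_p \to L^2(Y^-), \ \ g \mapsto g_p,
\]
are surjective.

Suppose that not all $h_i$ vanish, and let $t_p$ be the largest of the
numbers $t(h_i)$ with $h_i \neq 0$. It is safe for every non-zero $h_i$. By
\eqref{eq:form} and \eqref{eq:isometry},
\[
Z_p = -2\pi i \, V_1^* W V .
\]
So $Z_p$ has closed range, and \eqref{eq:gap} holds for some $\sigma>0$. The
space $K_{p+1}$ is obtained by imposing $v_p' \f = 0$ on $P$, and $C_{p+1}$
by imposing $g_p = 0$ on $N$. Thus the description persists, with $h_i$
replaced by $(h_i)_{t_p}$.

Initially $\sum_i \var h_i \leq 2qL$, and by Lemma \ref{lemma:safe} each move
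reduces this sum by at least two. So after $J_1 \leq qL$ moves all the $h_i$
vanish; since $qL \leq n$, we do not run out of indices. At this point the
kernel and the cokernel are zero for each $S_i$.

\subsection{}
We now examine the effect of the same moves on a $\delta$-shift $S$ of $S_i$.
Throughout, $\delta$ is required to be smaller than finitely many positive
numbers, which depend only on the sets $S_i$ and on the moves.

Let $u_j$ and $u_j'$ be the displacements of the left and right endpoints.
The \emph{type} of a number $u \in (-\delta,\delta)$ consists of the index
$i$, the sign of $u$, and the sets
\[
\{ j : u \geq u_j \}, \qquad \{ j : u \geq u_j' \}.
\]
These two sets have the same size, since $(u_j')$ is a permutation of
$(u_j)$. Only finitely many types occur, over all shifts.

Let $\Omega_1$ be the set of residues of the endpoints of $S_1,\dots,S_q$,
and define the finite sets
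\[
\Omega_{p+1} = (\Omega_p + \Z t_p) \cap [-\tfrac15,\tfrac15],
\qquad 1 \leq p \leq J_1 .
\]
The \emph{zone} of a finite set $\Omega$ is the union of the disjoint
intervals $z + (-\delta,\delta)$, $z \in \Omega$. A function on the zone is
regarded as a function of $u$, whose value is the list of its values at the
points $z+u$.

We say that the spaces $K_p,C_p$ of $S$ \emph{split over} $\Omega$ if
\[
K_p = K_p^{\mathrm{out}} \oplus \int_{(-\delta,\delta)}^{\oplus} K_p^u \, du,
\qquad
C_p = C_p^{\mathrm{out}} \oplus \int_{(-\delta,\delta)}^{\oplus} C_p^u \, du,
\]
with the following two properties. The outer parts consist of those elements
of the corresponding spaces of $S_i$ which vanish on the zone. The
finite-dimensional spaces $K_p^u$, $C_p^u$ depend only on the type of $u$,
and not on $\delta$. We call $\dim K_p^u - \dim C_p^u$ the \emph{index}
at $u$.

\begin{lemma}
\label{lemma:split}
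For $1 \leq p \leq J_1+1$ the spaces $K_p,C_p$ split over $\Omega_p$, and the
index at each $u$ is the same for $S$ as for $S_i$. For $p \leq J_1$,
inequality \eqref{eq:gap} holds with $\sigma$ independent of $S$.
\end{lemma}

\begin{proof}
The sets $A(x)$ of $S$ and $S_i$ agree outside the zone of $\Omega_1$, and
$A(z+u)$ is determined by $z$ and the type of $u$. This gives the splitting
for $p=1$. The index is $\sum_{z \in \Omega_1} (m(z+u)-n)$. By
\eqref{eq:multiplicity}, its values for $S$ and for $S_i$ differ by
\[
\#\{ j : u \geq u_j \} - \#\{ j : u \geq u_j' \} = 0 .
\]

Suppose that the assertion holds for $p$. We first enlarge $\Omega_p$ to
$\Omega_{p+1}$. This transfers some fibres of the spaces of $S_i$ from the
outer part to the zone. For small $\delta$ these fibres depend only on $z$
and the sign of $u$. So the spaces still split, and the two indices change by
the same amount.

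If $z \in \Omega_{p+1}$ and both $z+u$ and $z+u \pm t_p$ lie in $I_0$, then
$z \pm t_p \in \Omega_{p+1}$. Hence, by \eqref{eq:form}, the operator $Z_p$
respects the splitting. On the outer part it agrees with the operator $Z_p$
of $S_i$. Over $u$ it is the map $K_p^u \to C_p^u$ given by the form
\begin{equation}
\label{eq:finite-form}
-2\pi i \sum_{z} \big( \gamma \, a(z+t) + \overline\gamma \, a(z-t) \big)
\, \overline{g_r(z)},
\end{equation}
where $(r,t,\gamma)$ is the move, and $a = v_r' \f$ and $g_r$ are now
functions on the finite set, extended by zero. This map depends only on the
type. So \eqref{eq:gap} holds uniformly, and $K_{p+1}, C_{p+1}$ split over
$\Omega_{p+1}$. Finally, passing to the kernel and the cokernel of a map
between finite-dimensional spaces preserves the difference of the dimensions.
\end{proof}

\subsection{}
\begin{proof}[Proof of Lemma \ref{lemma:moves}]
Perform the $J_1$ moves of Section \ref{subsection:first}, and put
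$\Omega = \Omega_{J_1+1}$. The spaces of each $S_i$ are now zero. By Lemma
\ref{lemma:split}, for every shift the outer parts are zero, and the
remaining spaces $K^u$, $C^u$ have equal dimensions.

Any further move $(r,t,\gamma)$ respects the splitting over $\Omega$, and
acts by \eqref{eq:finite-form}, provided that $2\delta$ is smaller than all
non-zero numbers $|z - z' \pm t|$ with $z,z' \in \Omega$. So it satisfies
\eqref{eq:gap} uniformly, and preserves the equality of the dimensions. It
remains to show that if $K^u \neq \{0\}$ for some type, then some move acts
non-trivially on this type.

Take non-zero vectors $\f \in K^u$ and $g \in C^u$, and points $z,z'$ with
$\f(z) \neq 0$ and $g(z') \neq 0$. The vector $\f(z)$ has at most $n+L$
coordinates and is annihilated by all the $v_r$. By Lemma
\ref{lemma:generic}, $v_r' \f(z)$ vanishes for fewer than $L$ indices $r$.
The vector $g(z')$ gives a linear relation among the $v_r$ on a space of
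dimension at least $n-L$. By the same lemma, $g_r(z')$ vanishes for fewer
than $L$ indices $r$. Since $n \geq 2L$, there is $r$ for which neither
$a = v_r' \f$ nor $g_r$ is identically zero on $\Omega$.

The correlation
\[
\theta(t) = \sum_z a(z+t) \, \overline{g_r(z)}
\]
is non-zero when $t$ is the largest point of the support of $a$ minus the
smallest point of the support of $g_r$. Both supports lie in $I_0$, so
$|t| \leq 1/5$. For at least one $\gamma \in \{1,i\}$ we have
$\gamma \theta(t) + \overline\gamma \theta(-t) \neq 0$. The move
$(r,t,\gamma)$ then reduces $\dim K^u$ for this type, and does not increase
it for any other.

There are finitely many types, so after finitely many moves all the spaces
are zero. These moves were chosen without reference to $\delta$, and we now
take $\delta$ small enough for all of them. This proves the lemma, and with
it Theorem \ref{thm:common}.
\end{proof}

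\subsection{}
\begin{proof}[Proof of Theorem \ref{thm:characterization}]
Assume (i), with bases $E(\Lambda_1), E(\Lambda_2), \dots$. The frequency
sets are necessarily separated. By Theorem \ref{thm:necessary}, (ii) holds
for the group generated by $G(\Lambda_1), G(\Lambda_2), \dots$.

Assume (ii). There are countably many choices of $L$, of a permutation $\pi$,
and of elements $g_1,\dots,g_L \in G$. For each choice, the multiband sets
with $b_{\pi(j)} - a_j = g_j$ are parametrized by the points
$(a_1,\dots,a_L)$ of an open subset of $\R^L$. By Theorem \ref{thm:common}
each point has a neighbourhood whose members have a common Riesz basis.
Countably many such neighbourhoods cover the open set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
In the first case $S(\tau)$ is a $\delta$-shift of $S(\tau_0)$ for $\tau$
near $\tau_0$, and Theorem \ref{thm:common} applies.

Suppose now that some $E(\Lambda)$ is a Riesz basis for uncountably many
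$\tau$. By Theorem \ref{thm:necessary} there are $\pi$ and
$g_1,\dots,g_L \in G(\Lambda)$ such that
$b_{\pi(j)}(\tau) - a_j(\tau) = g_j$ for all $j$ and uncountably many $\tau$.
By analyticity these equalities hold identically, so we are in the first
case.
\end{proof}


\section{Remarks}
\label{section:remarks}

\subsection{}
If the shifts are not required, the construction ends with Section
\ref{subsection:first}. The integer $n$ and the number of moves are then
bounded in terms of $q$ and $L$, and the constant $\sigma$ is determined by
finitely many functionals. So the Riesz bounds on $S_1,\dots,S_q$ can be made
to depend only on $q$, $L$, $\eps$ and the largest diameter of the sets. In
particular they do not deteriorate when intervals or gaps become short.

\subsection{}
Our results leave the following questions open.

\begin{enumerate}
\item[(a)] \emph{Does every countable family of multiband sets of equal
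measure have a common Riesz basis? More generally, given a countable group
$G$, is there a single Riesz basis for all $G$-paired sets of a given
measure?}
\end{enumerate}

Theorem \ref{thm:necessary} shows that nothing more could be true. Theorem
\ref{thm:common} does not give this, because the amplitudes of all the moves
have to be chosen together.

\begin{enumerate}
\item[(b)] \emph{Do finitely many multiband subsets of $[0,1)$ of equal
measure have a common Riesz basis with integer frequencies?}
\end{enumerate}

Theorem \ref{thm:necessary} applies to subsets of $\Z$, but our construction
needs small real perturbations. For the same reason it does not address the
question from \cite{kl} on universal integer bases of rational density.


\end{document}
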